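\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\CT}{{\rm CT}}

\begin{document}

\title[Macdonald operators and quantum toroidal relations]{Generalized Macdonald operators and quantum toroidal relations via the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Di Francesco and Kedem \cite{DFK} that the generalized Macdonald currents in $N$ variables represent the quantum toroidal algebra of $\gl_1$ at level $(0,0)$. The simplification is in the cubic Serre relations, which we obtain without expanding any product of three operators. By one application of the Jacobi identity, $[e_1,e_{-1}]$ commutes with the Macdonald operator $f_0$. So does $e_0$, and a comparison of leading terms shows that the centralizer of $f_0$ is commutative.
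\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Macdonald currents and the cubic relation}

\subsection{Introduction}

In their study of $t$-deformed quantum $Q$-systems, Di Francesco and Kedem \cite{DFK} consider difference operators $e_n,f_n$ $(n\in\Z)$, obtained by inserting powers of the variables into the first Macdonald operator \cite{Mac} and into its dual. The statement they single out as their main result \cite[Theorem 3.4]{DFK} is that these operators obey all the relations of the quantum toroidal algebra of $\gl_1$ at level $(0,0)$. As they point out, the formulas for this representation go back to Miki \cite[Proposition 3.3]{Miki}.

The quadratic relations of the algebra, due to Ding and Iohara \cite{DI}, can be checked directly. The difficulty lies in the cubic Serre relations. In \cite{DFK} these are reduced, through a constant term formula and the shuffle product, to an identity between rational functions of three variables. Other approaches use the shuffle homomorphism of \cite{Ts2}, the double affine Hecke algebra \cite{SV,Sch}, or a lemma of Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM} on the cubic element of the Ding--Iohara algebra. We show here that none of these tools is needed.

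\subsection{Generalized Macdonald operators}

Fix $N\geq 1$. Let $K=\C(q^{1/2},\theta)$, where $q^{1/2}$ and $\theta$ are indeterminates, and put $t=\theta^2$. Let $\Gamma_i$ be the shift $x_i\mapsto qx_i$. We work in the algebra $\A$ of difference operators
$$\sum_{\nu\in\Z^N}c_\nu\,\Gamma_1^{\nu_1}\cdots\Gamma_N^{\nu_N}\qquad (\text{finite sums},\ c_\nu\in K(x_1,\dots,x_N)).$$
Set
$$a(u,v)=\frac{\theta u-\theta^{-1}v}{u-v},\qquad
E_i=\prod_{k\neq i}a(x_i,x_k)\,\Gamma_i,\qquad
F_i=\prod_{k\neq i}a(x_k,x_i)\,\Gamma_i^{-1}.$$

\begin{defn}[\cite{DFK}]
With $\kappa=q^{1/2}/(1-q)$, the normalized generalized Macdonald operators are
\begin{equation}\label{modes}
e_n=\kappa\sum_{i=1}^N(q^{1/2}x_i)^nE_i,\qquad
f_n=-\kappa\sum_{i=1}^N(q^{-1/2}x_i)^nF_i\qquad(n\in\Z).
\end{equation}
\end{defn}

These operators preserve symmetric functions. All identities below are proved in $\A$, so they hold in particular on symmetric functions.

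\subsection{Main result and outline}

Section \ref{defsec} states the result (Theorem \ref{main}). Section \ref{quadsec} treats the quadratic relations. This part is the usual delta function computation of \cite{FFJMM,DFK}, arranged around a single rational function, and contains no new idea.

Section \ref{cubsec} treats the cubic relations. Suitably normalized power sums $h_k$ satisfy $[h_k,e_n]=e_{n+k}$ and $[e_{\pm1},f_0]=h_{\pm1}$, whence
$$\big[[e_1,e_{-1}],f_0\big]=[h_1,e_{-1}]+[e_1,h_{-1}]=e_0-e_0=0 .$$
Our contribution is the observation that this line replaces the whole cubic computation, once it is combined with two known facts. The first is that the centralizer of a Macdonald operator is commutative, as in Letzter and Stokman \cite[Proposition 3.1]{LS}; the leading term argument behind it goes back to Schur \cite{Schur} for differential operators. The second is that the Serre relations reduce to the single relation $[e_0,[e_1,e_{-1}]]=0$, for which we follow Tsymbaliuk \cite[Section 1.2]{Ts1}. Both take a few lines and are proved below, so the argument relies on no outside result.

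The idea of using the $f$'s to control the cubic element in the $e$'s is due to \cite{FFJMM}, which is the closest earlier work. We compare the arguments in Section \ref{concsec}.

\section{The quantum toroidal relations}

\subsection{Definitions and results}\label{defsec}

Let $\delta(u)=\sum_{n\in\Z}u^n$, so that $P(z)\delta(z/y)=P(y)\delta(z/y)$ for every Laurent polynomial $P$. Write $\Sym$ for the sum over the six permutations of $z_1,z_2,z_3$, and put
$$g(z,w)=(z-qw)(z-t^{-1}w)(z-q^{-1}tw).$$

\begin{defn}
The Macdonald currents are $\e(z)=\sum_{n\in\Z}e_nz^n$ and $\f(z)=\sum_{n\in\Z}f_nz^n$. The Cartan currents are the following power series in $z^{\pm1}$:
\begin{equation}\label{psi}
\psi^\pm(z)=\sum_{n\geq0}\psi^\pm_nz^{\pm n}
=\prod_{i=1}^N\frac{\big(1-q^{-1/2}t\,(zx_i)^{\pm1}\big)\big(1-q^{1/2}t^{-1}(zx_i)^{\pm1}\big)}
{\big(1-q^{-1/2}(zx_i)^{\pm1}\big)\big(1-q^{1/2}(zx_i)^{\pm1}\big)} .
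\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 3.4]{DFK}}]\label{main}
The currents $\e,\f,\psi^\pm$ define a representation of quantum toroidal $\gl_1$ at level $(0,0)$. That is, $\psi_0^\pm=1$, all the $\psi^\pm_n$ commute with one another, and
\begin{gather}
\begin{aligned}
g(z,w)\,\e(z)\e(w)+g(w,z)\,\e(w)\e(z)&=0,\\
g(w,z)\,\f(z)\f(w)+g(z,w)\,\f(w)\f(z)&=0,
\end{aligned}\label{Ree}\\[4pt]
\begin{aligned}
g(z,w)\,\psi^\pm(z)\e(w)+g(w,z)\,\e(w)\psi^\pm(z)&=0,\\
g(w,z)\,\psi^\pm(z)\f(w)+g(z,w)\,\f(w)\psi^\pm(z)&=0,
\end{aligned}\label{Rpsi}\\[4pt]
[\e(z),\f(w)]=\frac{\delta(z/w)}{g(1,1)}\big(\psi^+(z)-\psi^-(z)\big),\label{Ref}\\[4pt]
\Sym\Big(\frac{z_2}{z_3}\big[\e(z_1),[\e(z_2),\e(z_3)]\big]\Big)=0,\qquad
\Sym\Big(\frac{z_2}{z_3}\big[\f(z_1),[\f(z_2),\f(z_3)]\big]\Big)=0.\label{Rserre}
\end{gather}
\end{thm}

The assertions about the $\psi_n^\pm$ alone are clear, as these are multiplication operators. Moreover, $\A$ has a ring automorphism which fixes $\C$ and the $x_i$, and inverts $q^{1/2}$, $\theta$ and the $\Gamma_i$. It exchanges $\e(z)$ and $\f(z)$, fixes $\psi^\pm(z)$, and sends $g(z,w)$ to $-g(w,z)$. In \eqref{Ree}, \eqref{Rpsi} and \eqref{Rserre} it is therefore enough to treat $\e$. What remains is the content of Theorems \ref{exch}, \ref{comm} and \ref{serre}.

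\subsection{Proof of Theorem \ref{main}: the quadratic relations}\label{quadsec}

Put $y_i=q^{-1/2}x_i^{-1}$. Then $\Gamma_iy_i=q^{-1}y_i\Gamma_i$ and $a(x_i,x_k)=a(y_k,y_i)$, while
$$\e(z)=\kappa\sum_i\delta(z/y_i)\,E_i,\qquad \f(z)=-\kappa\sum_i\delta\big(z/(qy_i)\big)\,F_i .$$
We express everything through the function
$$\phi(z,w)=a(w,z)\,a(z,qw)=\frac{(z-tw)(z-qt^{-1}w)}{(z-w)(z-qw)} .$$
It is homogeneous of degree $0$ and satisfies $\phi(qz,w)=\phi(w,z)$. The product
$$H(z,w)=g(z,w)\phi(z,w)=\frac{(z-tw)(z-t^{-1}w)(z-qt^{-1}w)(z-q^{-1}tw)}{z-w}$$
has a symmetric numerator, so $H(w,z)=-H(z,w)$. By \eqref{psi}, the series $\psi^+$ and $\psi^-$ are the expansions at $z=0$ and $z=\infty$ of the rational function
$$\psi(z)=\prod_{k=1}^N\phi(z,y_k).$$

\begin{lemma}\label{prod}
For $i\neq j$ we have $E_iF_j=F_jE_i$ and $E_iE_j=\phi(y_i,y_j)R_{ij}$, where $R_{ij}=R_{ji}$. Moreover,
$$E_iF_i=\prod_{k\neq i}\phi(y_i,y_k),\qquad F_iE_i=\prod_{k\neq i}\phi(qy_i,y_k).$$
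\end{lemma}

\begin{proof}
Move the shifts to the right. The products $E_iF_j$ and $F_jE_i$ have the same factors, except that $a(y_j,q^{-1}y_i)$ in the first is replaced by the equal quantity $a(qy_j,y_i)$ in the second. In $E_iE_j$, the factors involving both $y_i$ and $y_j$ give $a(y_j,y_i)a(q^{-1}y_i,y_j)=\phi(y_i,y_j)$, and what is left is
$$R_{ij}=\prod_{k\neq i,j}a(y_k,y_i)a(y_k,y_j)\,\Gamma_i\Gamma_j .$$
Finally, each $k\neq i$ contributes $a(y_k,y_i)a(q^{-1}y_i,y_k)=\phi(y_i,y_k)$ to $E_iF_i$, and contributes $a(y_i,y_k)a(y_k,qy_i)=\phi(qy_i,y_k)$ to $F_iE_i$.
\end{proof}

\begin{thm}\label{exch}
The current $\e$ satisfies the exchange relations \eqref{Ree} and \eqref{Rpsi}.
\end{thm}

\begin{proof}
The term $E_i^2$ of $\e(z)\e(w)$ carries the factor $\delta(z/y_i)\delta(qw/y_i)$, which is annihilated by $z-qw$. Hence
$$g(z,w)\,\e(z)\e(w)=\kappa^2\sum_{i\neq j}\delta(z/y_i)\,\delta(w/y_j)\,H(y_i,y_j)\,R_{ij}.$$
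Exchanging $z\leftrightarrow w$ and renaming $i\leftrightarrow j$ changes the sign of this sum, which is \eqref{Ree}.

Moving $E_i$ to the right of $\psi(z)$ turns the factor $\phi(z,y_i)$ into $\phi(z,q^{-1}y_i)=\phi(y_i,z)$. Thus $g(z,w)\psi(z)\e(w)+g(w,z)\e(w)\psi(z)$ equals
$$\kappa\sum_i\delta(w/y_i)\big(H(z,y_i)+H(y_i,z)\big)\prod_{k\neq i}\phi(z,y_k)\,E_i=0 .$$
Expanding at $z=0$ and at $z=\infty$ gives \eqref{Rpsi}.
\end{proof}

\begin{thm}\label{comm}
The currents $\e$ and $\f$ satisfy \eqref{Ref}.
\end{thm}

\begin{proof}
By Lemma \ref{prod} the terms with $i\neq j$ cancel in the commutator, leaving
$$[\e(z),\f(w)]=-\kappa^2\,\delta(z/w)\,\Delta(z),\qquad
\Delta(z)=\sum_i\Big(\delta(z/y_i)\,E_iF_i-\delta\big(z/(qy_i)\big)\,F_iE_i\Big).$$
The function $\psi$ has simple poles at the $2N$ points $b=y_i,\,qy_i$, and $\psi(\infty)=1$. So $\psi(z)=1+\sum_b r_b/(1-z/b)$, and $\psi^+(z)-\psi^-(z)=\sum_b r_b\,\delta(z/b)$. Now
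$$-\Big(1-\frac zw\Big)\phi(z,w)\Big|_{z=w}=\Big(1-\frac z{qw}\Big)\phi(z,w)\Big|_{z=qw}
=\frac{(1-t)(1-qt^{-1})}{1-q}=\kappa^2g(1,1).$$
Together with Lemma \ref{prod}, this gives $r_{y_i}=-\kappa^2g(1,1)E_iF_i$ and $r_{qy_i}=\kappa^2g(1,1)F_iE_i$. Therefore $\psi^+(z)-\psi^-(z)=-\kappa^2g(1,1)\Delta(z)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}: the cubic relations}\label{cubsec}

\begin{lemma}\label{central}
Two elements of $\A$ that commute with $f_0$ commute with each other.
\end{lemma}

\begin{proof}
Order the exponents $\mu\in\Z^N$ of the monomials $x^\mu$ lexicographically. The leading term of a non-zero rational function is the ratio of the leading terms of its numerator and denominator. Every non-zero $L\in\A$ is then uniquely of the form
$$L=x^\mu\sigma(\Gamma)+\cdots,\qquad 0\neq\sigma\in K[\Gamma_1^{\pm1},\dots,\Gamma_N^{\pm1}],$$
where the coefficients of the omitted terms have leading exponents less than $\mu$. Call $\mu$ the degree of $L$. Shifts do not change leading exponents, so leading terms multiply: if $L'=x^{\mu'}\sigma'(\Gamma)+\cdots$, then
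\begin{equation}\label{lead}
LL'=x^{\mu+\mu'}\,\sigma(q^{\mu'}\Gamma)\,\sigma'(\Gamma)+\cdots,
\qquad q^{\mu'}\Gamma=(q^{\mu'_1}\Gamma_1,\dots,q^{\mu'_N}\Gamma_N).
\end{equation}
The leading term of $a(x_k,x_i)$ is $\theta$ for $k<i$ and $\theta^{-1}$ for $k>i$. Hence
$$f_0=\lambda(\Gamma)+\cdots,\qquad \lambda(\Gamma)=-\kappa\sum_i\theta^{2i-N-1}\,\Gamma_i^{-1}.$$
If $f_0L=Lf_0$, then \eqref{lead} gives $\lambda(q^\mu\Gamma)=\lambda(\Gamma)$ after cancelling $\sigma$. So $q^{-\mu_i}=1$ for all $i$, and $\mu=0$. Thus \emph{a non-zero operator commuting with $f_0$ has degree $0$}.

Now let $L,L'$ be non-zero and commute with $f_0$. Both have degree $0$, so by \eqref{lead} the products $LL'$ and $L'L$ have the same leading term $\sigma\sigma'$. Therefore $[L,L']$ is zero or has degree less than $0$. As it commutes with $f_0$, it is zero.
\end{proof}

\begin{thm}\label{serre}
The current $\e$ satisfies the Serre relation \eqref{Rserre}.
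\end{thm}

\begin{proof}
For $k\neq0$ let
$$h_k=\frac{x_1^k+\cdots+x_N^k}{q^{-k/2}-q^{k/2}} .$$
From $[x_i^k,E_i]=(1-q^k)x_i^kE_i$ and \eqref{modes} we get $[h_k,e_n]=e_{n+k}$. By \eqref{psi},
$$\psi_1^\pm=q^{1/2}(1-t^{-1})(1-q^{-1}t)\sum_ix_i^{\pm1}=\pm g(1,1)\,h_{\pm1}.$$
The coefficients of $z^0w^0$ and $z^{\pm1}w^0$ in \eqref{Ref} therefore read
$$[e_0,f_0]=0,\qquad [e_{\pm1},f_0]=h_{\pm1}.$$
The Jacobi identity now gives
\begin{equation}\label{jacobi}
\big[[e_1,e_{-1}],f_0\big]=[h_1,e_{-1}]+[e_1,h_{-1}]=e_0-e_0=0 .
\end{equation}
So $e_0$ and $[e_1,e_{-1}]$ both commute with $f_0$, and Lemma \ref{central} yields
\begin{equation}\label{zero}
\big[e_0,[e_1,e_{-1}]\big]=0 .
\end{equation}

It remains to pass from \eqref{zero} to the whole series
$$\cS=\Sym\Big(\frac{z_2}{z_3}\big[\e(z_1),[\e(z_2),\e(z_3)]\big]\Big).$$
Its constant term is $\CT(\cS)=6\,[e_0,[e_{-1},e_1]]=0$. Put $s_k=z_1^k+z_2^k+z_3^k$. Since $[h_k,\,\cdot\,]$ is a derivation and $[h_k,\e(z)]=z^{-k}\e(z)$, we have $[h_k,\cS]=s_{-k}\,\cS$. Applying these derivations repeatedly to $\CT(\cS)=0$ shows that $\CT(P\cS)=0$ for every polynomial $P$ in the $s_k$, $k\in\Z$ (note that $s_0=3$). For $l,m,n\in\Z$, take
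$$P=\Sym(z_1^lz_2^mz_3^n)=s_ls_ms_n-s_{l+m}s_n-s_{l+n}s_m-s_{m+n}s_l+2s_{l+m+n}.$$
As $\cS$ is symmetric, $\CT(P\cS)$ is six times the coefficient of $z_1^{-l}z_2^{-m}z_3^{-n}$ in $\cS$. Hence $\cS=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Lemma \ref{central} uses that $q$ is not a root of unity. However, the denominators in \eqref{Ree}--\eqref{Rserre} are products of monomials, of factors of $g(1,1)$, and of binomials $x_i-q^mx_j$ with $i\neq j$. The relations therefore specialize to all $q^{1/2},\theta\in\C^*$ with $g(1,1)\neq0$, roots of unity included.
\end{remark}

\section{Discussion/Conclusion}\label{concsec}

\subsection{Relation to earlier proofs}

The proofs of the cubic relation that we have examined fall into three groups. (For Miki's paper \cite{Miki} we rely on the account in \cite{DFK}.)

\begin{enumerate}
\item \emph{Shuffle products.} The proof in \cite{DFK} passes through a constant term formula (Theorem 5.4 there), a morphism property for the shuffle product (Theorem 5.17), and two shuffle identities (Theorems 5.19 and 5.20). It ends with the vanishing of a sum of $24$ rational functions of three variables, whose verification is left to the reader. Repeated shifts need extra care along this route, since $e_0^2$ contains the terms $\Gamma_i^2$ and the operators $\mathcal D_\alpha(P)$ of \cite{DFK} do not. A shuffle homomorphism that keeps these terms is given in \cite[Section 3]{Ts2}. Our proof needs neither the homomorphism nor the three-variable identity, and does not distinguish between the shifts $\Gamma_i\Gamma_j\Gamma_k$, $\Gamma_i^2\Gamma_j$ and $\Gamma_i^3$.

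\item \emph{Commutation with the whole current $\f$.} For tensor products of vector representations, \eqref{zero} is derived in \cite[Lemma 3.4]{FFJMM} by comparing coefficients of delta functions. The input is that $[e_0,[e_1,e_{-1}]]$ commutes with every $f_n$ in the Ding--Iohara algebra. This is \cite[Lemma 2.5]{FFJMM}, whose proof is deferred there. Expanding those commutators brings in all the modes of $\psi^\pm$, which must then be moved past products of two $e$'s. We replace that lemma by the line \eqref{jacobi}, which involves a quadratic element, the single mode $f_0$, and only $\psi_1^\pm$. The exchange relation \eqref{Ree} plays no part in it.

\item \emph{Commutativity of higher operators.} The element $[e_1,e_{-1}]$ is a linear combination of $e_0^2$ and the second Macdonald operator \cite[Section 5.3]{DFK}. Once this is computed, \eqref{zero} follows from the commutativity of the Macdonald operators \cite[Chapter VI]{Mac}. An argument of the same shape is used in the double Dyck path algebra in \cite[Lemma 4.13]{GGS}. One may also combine the map from the elliptic Hall algebra to the spherical double affine Hecke algebra \cite{SV} with the presentation in \cite{Sch}. These routes rest on a commutativity statement that already contains \eqref{zero}. Our proof uses no higher Macdonald operator and no Macdonald polynomial.
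\end{enumerate}

\subsection{Possible generalizations}

The proof of Theorem \ref{serre} applies in any associative algebra over a field of characteristic zero that contains elements $e_n$, $h_k$, $f_0$ with
$$[h_k,e_n]=e_{n+k},\qquad [e_0,f_0]=0,\qquad [e_{\pm1},f_0]=h_{\pm1},$$
provided the centralizer of $f_0$ is commutative. In an algebra of endomorphisms, the last condition holds whenever $f_0$ is diagonalizable with one-dimensional eigenspaces, so the Serre relation for $\e$ is then automatic. We do not know whether a similar argument gives the Serre relations for the difference operators attached in \cite{Ts2} to quantum toroidal $\mathfrak{sl}_n$.

\end{document}
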